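\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}

\title{An elementary proof of the commuting billiard theorem\\
in spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two nested strictly convex billiards with commuting billiard transformations
are bounded by confocal quadrics. This was conjectured by Tabachnikov and
proved by Glutsyuk: in the plane by means of complex billiards, and in space
forms of dimension $d\geq3$ by means of Berger's theorem on caustics and a
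non-Euclidean extension of it. We give a short direct proof for $C^2$-smooth
boundaries. It is the same in the Euclidean, spherical and hyperbolic
geometries and in all dimensions $d\geq2$. It makes no use of caustics: two
differentiations along the quadrilateral formed by the four reflection points
reduce the theorem to linear algebra.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $a$ and $b$ be the boundaries of bounded strictly convex domains
$\Omega_a\Subset\Omega_b\subset\rr^d$. For $g=a,b$ the \emph{billiard
transformation} $\sigma_g$ acts on oriented lines. A line that meets the open
set $\Omega_g$ is reflected in the hyperplane tangent to $g$ at its
\emph{exit point}, where it leaves $\Omega_g$. The reflected line enters
$\Omega_g$ at that point. All other lines are fixed. The map $\sigma_g$ is a
bijection, whose inverse is the reflection at the entry point.

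\begin{theorem}\label{euc}
Let $d\geq2$, and let $a,b\subset\rr^d$ be nested strictly convex closed
hypersurfaces of class $C^2$. If $\sigma_a\sigma_b=\sigma_b\sigma_a$, then $a$
and $b$ are confocal ellipsoids.
\end{theorem}

With geodesics in place of lines, the same definition applies in every simply
connected space form $\Sigma$. We use the standard models in $\rr^{d+1}$, with
coordinates $x_0,\dots,x_d$ and the usual scalar product $x\cdot y$:
\[
\begin{array}{lll}
\text{Euclidean space:} & G=\diag(0,1,\dots,1), & \Sigma=\{x_0=1\};\\
\text{sphere:} & G=\diag(1,1,\dots,1), & \Sigma=\{Gx\cdot x=1\};\\
\text{hyperbolic space:} & G=\diag(-1,1,\dots,1), &
\Sigma=\{Gx\cdot x=-1,\ x_0>0\}.
\end{array}
\]
In each case the metric is induced by the form $Gx\cdot x$. Geodesics and
\emph{hyperplanes} of $\Sigma$ are its non-empty sections by vector subspaces
of dimension $2$ and $d$.

\begin{definition}[\cite{ves,gl2}]
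The \emph{confocal quadrics} defined by a symmetric matrix $Q$ are
\[
S_\lambda=\{x\in\Sigma:\ (Q-\lambda G)^{-1}x\cdot x=0\},
\qquad \det(Q-\lambda G)\neq0 .
\]
On the sphere, each of the two antipodal ovals of such a set is also called a
quadric.
\end{definition}

\begin{definition}
A closed hypersurface $g\subset\Sigma$ is \emph{strictly convex} if it bounds
a convex domain $\Omega_g$ and each tangent hyperplane meets
$\overline\Omega_g$ at just one point. Here $\overline\Omega_g$ is compact,
and on the sphere it lies in an open hemisphere. \emph{Nested} means that
$\Omega_a\Subset\Omega_b$.
\end{definition}

Closed hypersurfaces with definite second fundamental form, which are the ones
considered in \cite{gl2}, are strictly convex in this sense by Hadamard's
theorem and its non-Euclidean versions \cite{dcw}. We allow the curvature to
vanish.

\begin{theorem}\label{main}
Let $\Sigma$ be the Euclidean space, the sphere or the hyperbolic space of
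dimension $d\geq2$. Let $a,b\subset\Sigma$ be nested strictly convex closed
hypersurfaces of class $C^2$. If $\sigma_a\sigma_b=\sigma_b\sigma_a$, then $a$
and $b$ are confocal quadrics.
\end{theorem}

For $d\geq3$, Theorems \ref{euc} and \ref{main} are the main results of
Glutsyuk \cite{gl2}. The proof below needs only elementary convexity, the
first variation of distance, and Brouwer's invariance of domain.

\subsection{Historical remarks}

Billiards in confocal ellipsoids commute, and Tabachnikov \cite[p.~58]{tab}
conjectured the converse. Glutsyuk proved it for piecewise $C^4$-smooth curves
in the Euclidean plane \cite[theorem 5.21]{gl1}, as an application of his
classification of $4$-reflective complex analytic billiards. For $d\geq3$ he
observed in \cite{gl2} that $a$ must be a caustic of $b$. He then applied
Berger's theorem \cite{berger} that only quadrics have caustics, after
extending it to space forms. That route has three stages: one shows that the
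cones circumscribed about the caustic are quadratic, deduces that the caustic
is a quadric, and integrates the field of symmetry hyperplanes of the cones.
Gruber \cite{gruber} treated convex caustics of general convex bodies, and
Fierobe \cite{fierobe} carried Berger's method over to projective and
pseudo-Euclidean billiards. Commuting reflections in confocal conics also
appear in the recent preprint \cite{ivrii} on Ivrii's conjecture in the plane.

We bypass all three stages by working with the geodesics that cross $a$. In
particular, we do not reprove Berger's theorem or the local statements of
\cite{gl2}. Several of our steps have predecessors, although none of them is
quoted in the proof.
\begin{itemize}
\item That $\sigma_b$ preserves the set of geodesics crossing $a$ is the
starting observation in \cite[section 3]{gl2}.
\item The constancy of the difference of lengths in Lemma \ref{length} is a
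case of a general property of commuting Lagrangian maps, see Suris
\cite[section 2]{suris}. For confocal ellipsoids he also shows that the
analogous constant, for the dual generating function, is zero.
\item For confocal quadrics, the four tangent hyperplanes in Lemma
\ref{pencil} are known to lie in a pencil. This is part of the Double
Reflection Theorem, see Chang, Crespi and Shi \cite{ccs} and Dragovi\'c and
Radnovi\'c \cite{dr}. Here we derive it from commutation alone.
\item The symmetry relation in Theorem \ref{key} is the one behind the
Joachimsthal integral. Arnold and Tabachnikov \cite{at} proved that it
characterizes conics and ellipsoids when it holds for all pairs of points.
They use Taylor expansions and plane sections. We obtain the relation only on
an open set of pairs, and conclude by linear algebra (Lemma \ref{matrix}).
\end{itemize}

\subsection{Billiard quadrilaterals and the symmetry relation}

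From now on we assume the conditions of Theorem \ref{main}. We regard a vector
$H\in\rr^{d+1}$ as the linear function $H(x)=H\cdot x$. Every hyperplane of
$\Sigma$ has an equation $H(x)=0$ normalized by $GH\cdot H=1$. The value
$H(x)$ is then the signed distance to the hyperplane, or its sine, or its
hyperbolic sine, according to the geometry.

Let $A_x$, $x\in a$, and $B_y$, $y\in b$, be the normalized equations of the
tangent hyperplanes, with signs chosen so that
\[
A_x>0\ \text{ on }\overline\Omega_a\setminus\{x\},\qquad
B_y>0\ \text{ on }\overline\Omega_b\setminus\{y\}.
\]
They are $C^1$ functions of $x$ and $y$. For distinct points of $a$ the
vectors $A_x$ are not proportional, and the same holds for $b$.

Let $X$ be the manifold of oriented geodesics that meet $\Omega_a$; it has
dimension $2d-2$. These are exactly the geodesics that $\sigma_a$ does not fix.
If $\ell\in X$, then
$\sigma_a\sigma_b\ell=\sigma_b\sigma_a\ell\neq\sigma_b\ell$, and so
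$\sigma_b\ell\in X$. Thus $\ell':=\sigma_a\sigma_b\ell=\sigma_b\sigma_a\ell$ is
obtained from $\ell$ by two transversal reflections, in two ways:
\[
\ell\ \xrightarrow{\ \text{at }r\in b\ }\ \sigma_b\ell\
\xrightarrow{\ \text{at }s\in a\ }\ \ell',
\qquad\qquad
\ell\ \xrightarrow{\ \text{at }p\in a\ }\ \sigma_a\ell\
\xrightarrow{\ \text{at }q\in b\ }\ \ell'.
\]

\begin{definition}
The tuple $(p,r,s,q)$ of reflection points is the \emph{billiard
quadrilateral} of the geodesic $\ell\in X$.
\end{definition}

\begin{theorem}\label{key}
There is a positive function $\varphi$ on $a$ such that every billiard
quadrilateral $(p,r,s,q)$ satisfies
\begin{equation}\label{sym}
\varphi(p)A_p(s)=B_r(p)B_r(s)=\varphi(s)A_s(p).
\end{equation}
\end{theorem}

Theorem \ref{key} is proved in Section 2. In Section 3 we deduce that
$p\mapsto\varphi(p)A_p$ is given by a symmetric matrix $M$, and that $a$ and
$b$ are the quadrics $S_0$ and $S_2$ defined by $Q=M^{-1}$.

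\section{Billiard quadrilaterals. Proof of Theorem \ref{key}}

\subsection{Equality of lengths}

Let $(p,r,s,q)$ be the quadrilateral of $\ell$. Its sides
\[
[p,r]\subset\ell,\qquad [r,s]\subset\sigma_b\ell,\qquad
[p,q]\subset\sigma_a\ell,\qquad [q,s]\subset\ell'
\]
lie in $\overline\Omega_b$ and are directed as the geodesics containing them.
They have positive length, which on the sphere is less than $\pi$. At $p$ the
first side points out of $\Omega_a$ and the third one points into it. The
second side arrives at $s$ from inside $\Omega_a$. Therefore
\begin{equation}\label{signs}
A_p(r)<0<A_p(q),\qquad A_s(r)>0;\qquad\text{hence}\quad r\neq q,\quad p\neq s.
\end{equation}
Reversing the orientations of all four geodesics shows that $(s,q,p,r)$ is
also a billiard quadrilateral, namely that of the reversed $\ell'$. We call
this symmetry \emph{reversal}.

For $p\in a$ let $X_p\subset X$ consist of the geodesics that leave $\Omega_a$
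at $p$. It is an open hemisphere of directions, so it is connected. By
transversality, the vertices of the quadrilateral are $C^1$ functions of
$\ell$. We write $|xy|$ for the distance in $\Sigma$.

\begin{lemma}\label{length}
In every billiard quadrilateral, $|pr|+|rs|=|pq|+|qs|$.
\end{lemma}

\begin{proof}
Fix $p$, and let $\ell$ vary in $X_p$. Let $u$ and $u'$ be the unit tangent
vectors of $\sigma_b\ell$ and $\ell'$ at $s$. The first variation formula gives
\[
d(|pr|+|rs|)=Gu\cdot ds,\qquad d(|pq|+|qs|)=Gu'\cdot ds,
\]
since the terms with $dr$ and $dq$ cancel by the reflection law. The vector
$u-u'$ is normal to $a$ at $s$, so the two differentials are equal. Hence
$F=|pr|+|rs|-|pq|-|qs|$ is constant on $X_p$.

Let $\ell$ tend to a geodesic $\ell_0$ tangent to $a$ at $p$. Then
$\sigma_a\ell$ also tends to $\ell_0$, so both $r$ and $q$ tend to the exit
point of $\ell_0$ from $\Omega_b$. By the triangle inequality
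$|F|\leq2|rq|\to0$. Thus $F=0$.
\end{proof}

\subsection{The pencil of tangent hyperplanes}

The hyperplane with normalized equation $H=0$ has unit normal $GH$, and the
reflection in it is the isometry
\[
R_Hx=x-2H(x)\,GH .
\]
Put $D(x,y)=G(x-y)\cdot(x-y)$. We have $G^3=G$, and $G^2(x-y)=x-y$ for
$x,y\in\Sigma$. Expanding $D(R_Hx,y)$ therefore gives
$D(x,y)-4H(x)H(x-y)+4H(x)^2$, that is,
\begin{equation}\label{refl}
D(R_Hx,y)=D(x,y)+4H(x)H(y),\qquad x,y\in\Sigma .
\end{equation}
We denote by $R_r$, $R_s$, $R_q$ the reflections in the tangent hyperplanes at
the vertices $r$, $s$, $q$.

\begin{lemma}\label{pencil}
In every billiard quadrilateral the following identities hold, with some real
$\mu\neq0$:
\begin{gather}
B_r(p)B_r(s)=B_q(p)B_q(s),\label{prod}\\
B_r=\frac{B_r(s)}{A_p(s)}\,A_p+\frac{B_r(p)}{A_s(p)}\,A_s,\label{span}\\
\frac{p}{B_r(p)}+\frac{s}{B_r(s)}=2GB_r+\mu r.\label{law}
\end{gather}
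\end{lemma}

\begin{proof}
Let $T$ be the common length from Lemma \ref{length}. The isometry $R_r$ maps
$\ell$ to $\sigma_b\ell$ and fixes $r$. So $R_rp$ is the point of
$\sigma_b\ell$ that precedes $s$ by arc length $T$, and $R_sR_rp$ is the point
of $\ell'$ that precedes $s$ by $T$. Likewise $R_q$ maps $\sigma_a\ell$ to
$\ell'$ and fixes $q$, so $R_qp$ also precedes $s$ by $T$ on $\ell'$. Hence
\[
R_qp=R_sR_rp .
\]
Compute $D(R_qp,y)=D(R_sR_rp,y)$ by \eqref{refl}, applied once on the left and
twice on the right. Since the points $y\in\Sigma$ span $\rr^{d+1}$, we get
\begin{equation}\label{three}
B_q(p)\,B_q=B_r(p)\,B_r+A_s(R_rp)\,A_s .
\end{equation}
Evaluating at $s$ gives \eqref{prod}.

The vectors $B_r$ and $B_q$ are independent by \eqref{signs}, and $B_q(p)>0$.
So \eqref{three} shows that $A_s(R_rp)\neq0$ and that $A_s$ lies in the plane
spanned by $B_r$ and $B_q$. By reversal, $A_p$ lies in the same plane. As
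$p\neq s$, the vectors $A_p$ and $A_s$ form a basis of it. Expanding $B_r$ in
this basis and evaluating at $s$ and $p$ gives \eqref{span}.

Finally, $R_rp$, $r$ and $s$ lie on $\sigma_b\ell$, and hence in a
two-dimensional subspace. The kernel of $B_r$ on this subspace is $\rr r$.
Since $B_r(R_rp)=-B_r(p)$, it follows that
\[
\frac{R_rp}{B_r(p)}+\frac{s}{B_r(s)}=\mu r
\]
for some $\mu$, and this is \eqref{law}. The function $A_s$ does not vanish on
the left-hand side, so $\mu\neq0$.
\end{proof}

\begin{remark}
In $\rr^d$, Lemma \ref{length} says that one ellipsoid of revolution with foci
$p$ and $s$ is tangent to $b$ at both $r$ and $q$. Identity \eqref{prod} is
then the classical fact that the product of the distances from the foci to a
tangent hyperplane is constant.
\end{remark}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $p$, and let $\ell$ vary in $X_p$. Write $B=B_r$ and $w=B(p)B(s)>0$. By
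\eqref{law},
\[
\frac{dw}{w}=\frac{B(ds)}{B(s)}+dB\cdot\Bigl(\frac{p}{B(p)}+\frac{s}{B(s)}\Bigr)
=\frac{B(ds)}{B(s)}+dB\cdot(2GB+\mu r).
\]
The last term vanishes. Indeed, $dB\cdot GB=0$ because $GB\cdot B\equiv1$, and
$dB\cdot r=-B(dr)=0$ because $B(r)\equiv0$ and $dr$ is tangent to $b$. Now use
\eqref{span} and $A_s(ds)=0$:
\[
\frac{dw}{w}=\frac{B(ds)}{B(s)}=\frac{A_p(ds)}{A_p(s)}=d\log A_p(s).
\]
Thus $w/A_p(s)$ is a positive constant on $X_p$, and we call it $\varphi(p)$.
This is the first equality in \eqref{sym}. Applied to the reversed
quadrilateral, it reads $\varphi(s)A_s(p)=B_q(s)B_q(p)$, and the right-hand
side equals $w$ by \eqref{prod}.
\end{proof}

\section{The symmetry relation and confocal quadrics: proof of Theorem
\ref{main}}

\begin{proposition}\label{open}
The pairs $(p,s)$ that occur in billiard quadrilaterals form an open subset
$P\subset a\times a$.
\end{proposition}

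\begin{proof}
By \eqref{span}, $B_r=\alpha A_p+\beta A_s$ with $\alpha,\beta>0$. We have
$B_r\geq0$ on $b$, with equality only at $r$, and $A_p(r)<0$ by \eqref{signs}.
Hence $r$ is the unique minimum point of the function $A_s/|A_p|$ on
$b\cap\{A_p<0\}$. So $(p,s)$ determines $r$, and therefore $\ell$.

Thus $\ell\mapsto(p,s)$ is a continuous injective map $X\to a\times a$ between
manifolds of the same dimension $2d-2$. Such a map is open, by invariance of
domain \cite[theorem 2B.3]{hatcher}.
\end{proof}

\begin{lemma}\label{matrix}
There is an invertible symmetric matrix $M$ such that $Mp=\varphi(p)A_p$ for
all $p\in a$.
\end{lemma}

\begin{proof}
By strict convexity, no non-empty open subset of $a$ lies in a hyperplane, so
every such subset spans $\rr^{d+1}$.

Every point of $a$ is the first vertex of some quadrilateral. By Proposition
\ref{open}, it has a neighborhood $O\subset a$ such that $O\times O'\subset P$
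for some non-empty open $O'\subset a$. Choose a basis $s_0,\dots,s_d\in O'$ of
$\rr^{d+1}$, and define a matrix $M$ by
\[
Mx\cdot s_i=\varphi(s_i)A_{s_i}(x),\qquad x\in\rr^{d+1},\quad i=0,\dots,d .
\]
For $p\in O$, relation \eqref{sym} gives $Mp\cdot s_i=\varphi(p)A_p(s_i)$ for
all $i$. Hence $Mp=\varphi(p)A_p$ on $O$.

The matrices obtained for two overlapping neighborhoods agree on a spanning
set, so they coincide. As $a$ is connected, one matrix $M$ serves for all of
$a$. Now \eqref{sym} reads $Mp\cdot s=Ms\cdot p$ on $O\times O'$. Both $O$ and
$O'$ span $\rr^{d+1}$, so $M$ is symmetric.

The convex cone over $\overline\Omega_a$ is cut out by the inequalities
$A_p\geq0$, $p\in a$, and it contains no line. So the vectors $A_p$ span
$\rr^{d+1}$. They lie in the image of $M$, which is therefore invertible.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{euc}]
Let $S_\lambda$ be the confocal quadrics defined by $Q=M^{-1}$. For $p\in a$
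we have $Mp\cdot p=\varphi(p)A_p(p)=0$. Thus $a\subset S_0$.

Every $r\in b$ is the second vertex of a quadrilateral $(p,r,s,q)$: take a
geodesic going from a point of $\Omega_a$ to $r$. By \eqref{sym} and Lemma
\ref{matrix}, identity \eqref{span} becomes
\[
B_r=\frac{\varphi(p)A_p}{B_r(p)}+\frac{\varphi(s)A_s}{B_r(s)}
=M\Bigl(\frac{p}{B_r(p)}+\frac{s}{B_r(s)}\Bigr).
\]
Together with \eqref{law}, this gives
\[
(Q-2G)B_r=\mu r,\qquad \mu\neq0 .
\]
The points $r\in b$ span $\rr^{d+1}$, so $Q-2G$ is invertible. Moreover,
$(Q-2G)^{-1}r\cdot r=B_r(r)/\mu=0$. Thus $b\subset S_2$.

A non-empty non-degenerate quadric in $\mathbb{RP}^d$, $d\geq2$, is a connected
smooth hypersurface. The projections of $a$ and $b$ to $\mathbb{RP}^d$ are open
and closed in the corresponding projective quadrics, so they fill them. Hence
$a=S_0$ and $b=S_2$, except that on the sphere $S_0=a\cup(-a)$ and
$S_2=b\cup(-b)$. This proves Theorem \ref{main}.

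In the Euclidean case $a$ is a bounded quadric, that is, an ellipsoid. Choose
Cartesian coordinates in which its equation is $\sum_jx_j^2/a_j^2=1$. Then
$Q=c\,\diag(1,-a_1^2,\dots,-a_d^2)$ for some $c\neq0$, and the equation of
$b=S_2$ is
\[
\sum_{j=1}^d\frac{x_j^2}{a_j^2+2/c}=1 .
\]
This proves Theorem \ref{euc}.
\end{proof}

\section{Open problems}

We used $C^2$-smoothness only to differentiate the quadrilateral and its
tangent hyperplanes with respect to $\ell$.

\medskip
\noindent\textbf{Problem 1.} Does Theorem \ref{main} hold in all dimensions
$d\geq2$ for strictly convex hypersurfaces of class $C^1$?

\medskip
Tabachnikov has asked for a classification of commuting projective billiards,
see \cite[section 5]{gl2}. For them there is no length, but the assertion that
four tangent hyperplanes lie in a pencil still makes sense.

\medskip
\noindent\textbf{Problem 2.} For two commuting nested projective billiards,
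must the tangent hyperplanes at the vertices of each billiard quadrilateral
lie in a pencil?

\end{document}
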